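\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\pt{\partial_t}
\def\ptau{\partial_\tau}
\def\nm{\mathsf n}
\def\vv{\overline u}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[A short proof of the low-Mach-number limit]{A short proof of the low-Mach-number limit with solid-wall boundary condition and general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Euler equations; incompressible limit; bounded domain; ill-prepared data; convergence rate.}
\subjclass{35Q31 (Primary) 35L50, 35B25 (Secondary)}

\begin{abstract}
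B.~Cheng showed that the divergence-free part of a barotropic Euler flow in a bounded domain stays within $O(\ep)$ of an incompressible flow, where $\ep$ is the Mach number, even if the sound waves have amplitude of order one. We give a short proof of the whole theorem, including the uniform lifespan and the weak convergence of the acoustic part. It rests on one identity, obtained by inverting the acoustic operator, and on one transport estimate. Each serves both for the uniform bound and for the limit. Only one further $L^2$ energy estimate is needed, and nothing is mollified. The error bound loses two derivatives instead of three.
\end{abstract}
\maketitle

\section{Introduction}
A fluid that moves slowly compared with sound has two time scales, and its incompressible approximation is a singular limit. We study this limit for a barotropic fluid in a container. The total density $\hat\rho$ and the velocity $u$ obey
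\[
\pt\hat\rho+\nabla\cdot(\hat\rho u)=0,\qquad
\hat\rho\,(\pt u+u\cdot\nabla u)+\ep^{-2}\nabla p(\hat\rho)=0,
\]
where $\ep$ is the Mach number and $p$ is smooth with $p(1)=0$, $p'(1)=1$. The domain $\Omega\subset\mathbb R^D$, $D\in\{2,3\}$, is bounded, connected and smooth, with outward normal $\nm$. Its topology is arbitrary. Normalizing the mean density to one and putting $\hat\rho=1+\ep\rho$, we get the following problem for $U=(\rho,u)$:
\begin{equation}\label{Euler}
\left\{\begin{aligned}
\pt\rho+\nabla\cdot(\rho u)+\frac{\nabla\cdot u}{\ep}&=0,\\
\pt u+u\cdot\nabla u+\frac{p'(1+\ep\rho)}{1+\ep\rho}\,\frac{\nabla\rho}{\ep}&=0,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{BC}
u\cdot\nm\big|_{\pa\Omega}=0,\qquad\int_\Omega\rho\,dx=0.
\end{equation}
Let $u=u^P+u^Q$ be the Helmholtz decomposition: $u^P$ is divergence-free and tangent to $\pa\Omega$, and $u^Q$ is a gradient. The limit problem is
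\begin{equation}\label{inc}
\pt\vv+\vv\cdot\nabla\vv+\nabla q=0,\quad\nabla\cdot\vv=0,\quad
\vv\cdot\nm\big|_{\pa\Omega}=0,\quad\vv(0)=u_0^P.
\end{equation}

We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$. Data $U_0=(\rho_0,u_0)\in H^m$ are \emph{compatible} if $\rho_0$ has mean zero and the derivatives $\pt^ku(0)$, $0\le k<m$, computed from \eqref{Euler}, are tangent to $\pa\Omega$. A \emph{solution} of \eqref{Euler}, \eqref{BC} on $[0,t_*]$ always means one in $\bigcap_{j=0}^mC^j([0,t_*];H^{m-j})$.

\begin{theorem}\label{thm:main}
Let $m\ge3$ be an integer. There are positive constants $E,T,C$, depending only on $m$, $\Omega$ and $p$, with the following property. Let $U_0\in H^m$ be compatible, $M:=\|U_0\|_m>0$ and $0<\ep\le E/M$. Then \eqref{Euler}, \eqref{BC} and \eqref{inc} have unique solutions on $[0,T/M]$, and for every $t$ in this interval:
\begin{itemize}
\item (uniform bound)
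\begin{equation}\label{main:bound}\|U(t)\|_m\le CM;\end{equation}
\item (strong convergence of the slow part)
\begin{equation}\label{main:strong}\|u^P(t)-\vv(t)\|_{m-2}\le CM^2\ep;\end{equation}
\item (weak convergence of the acoustic part) for all $U'=(\rho',u')\in C^1([0,t];L^2)$,
\begin{equation}\label{main:weak}
\Bigl|\int_0^t\!\!\int_\Omega\rho\rho'+u^Q\cdot u'\,dx\,ds\Bigr|
\le CM\ep\bigl(\|U'\|_{L^\infty_tL^2_x}+\|\pt U'\|_{L^1_tL^2_x}\bigr).
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
The substitution $U(t)=M\tilde U(Mt)$, $\tilde\ep=M\ep$ preserves the equations, the compatibility conditions and the assertions. So we assume from now on that $M=1$. Theorem \ref{thm:uniform} then gives $E$, $T$ and $R$, depending only on $m,\Omega,p$, such that the solution exists and satisfies hypothesis \eqref{H} below on $[0,T]$. This contains \eqref{main:bound}. Under that hypothesis, \eqref{main:strong} is Theorem \ref{thm:strong} and \eqref{main:weak} is Corollary \ref{cor:weak}.
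\end{proof}

This contains Cheng's theorem \cite[Theorem 1.1]{C10}, whose convergence statements are to be read on the interval of existence. That theorem assumes $m>D/2+4$ and has $H^{m-3}$ in \eqref{main:strong}. In \eqref{main:weak} it has the $L^2_{t,x}$ norm of $\pt U'$, which bounds ours by the Cauchy--Schwarz inequality.

For well-prepared data the incompressible limit goes back to Klainerman and Majda \cite{KM} and, in bounded domains, to Ebin \cite{Ebin} and Schochet \cite{S86}, among others. For general data in a bounded domain, Secchi \cite{Secchi} proved uniform bounds and the strong convergence of $u^P$, without a rate. Alazard \cite{Alazard} proved uniform bounds for non-isentropic flow. The rate $O(\ep)$ is due to Cheng \cite{C10,C12}. The closest later work is \cite{C14}, which allows $m\ge3$ and refines the $H^{m-3}$ estimate so that it gives $O(\ep^2)$ for well-prepared data. As in \cite{C10}, it obtains the uniform bound in mixed space-time norms, and the rate from separate lemmas on fast-fast and fast-slow interactions.

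Our contribution is a simpler proof. It differs from that of \cite{C10} in three ways.
\begin{enumerate}
\item We invert the acoustic operator once, in \eqref{key}. Integrating this identity in time gives the smallness of the averaged acoustic part, and hence \eqref{main:weak}. Iterating it gives a formula, \eqref{formula}, for $U$ in terms of $u^P$ and the single derivative $(\ep\pt)^mU$, up to $O(\ep)$. This replaces the elliptic induction. No energy estimate is needed for the intermediate time derivatives, or for any time derivative of the vorticity.
\item With the nonlinearity in rotational form, $u^P$ and the corrected error solve the same linear equation, with different right-hand sides. Lemma \ref{lem:transport} estimates both. The fast-fast interaction never appears, and the error needs no energy estimate of its own.
\item The one remaining energy estimate is made on a difference quotient in time, which satisfies the boundary condition exactly. The mollifiers, their commutator lemma and the boundary integrals over shrinking domains all disappear. After scaling, it is enough to bound the time derivative of the energy by a constant.
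\end{enumerate}

Several underlying ideas are borrowed. Controlling a flow near a wall through time derivatives and vorticity is the method of Schochet \cite{S86,S87}, and \eqref{formula} is a closed form of the induction used in that method. Closing the argument with a bound of the type $C+C_R(t+\ep)$ follows M\'etivier and Schochet \cite{MS} and Alazard \cite{Alazard}. The scaling, the estimate of $\int_0^tu^Q\,ds$, and the absorption of an averaged term into the error come from Cheng \cite{C10,C14}; correctors of this kind also appear in \cite{S94}. The rotational form, difference quotients and duality along characteristics are classical. No result of \cite{C10,C12,C14} is used in the proof.

Section \ref{sec:ell} inverts the acoustic operator and proves weak convergence. Section \ref{sec:slow} proves the transport estimate and strong convergence. Both assume an $H^m$ bound, which Section \ref{sec:apriori} establishes by a continuity argument.

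Besides the elliptic estimates recalled in Section \ref{sec:ell}, we quote three standard facts.

\smallskip
\noindent(A) \emph{Sobolev calculus.} For integers $s>D/2$ and $a,b\ge0$ with $a+b\le s$,
\begin{equation}\label{product}
\|fg\|_{s-a-b}\le C\|f\|_{s-a}\|g\|_{s-b}.
\end{equation}
Also $H^s\subset C(\overline\Omega)$, and composition with a smooth function is bounded on bounded subsets of $H^s$. We use $s=m$ and $s=m-1$.

\smallskip
\noindent(B) \emph{Local existence for fixed $\ep$} \cite{S86}; see also \cite{BdV}. Let $I\subset(0,\infty)$ be a compact interval on which $p'>0$. Compatible $H^m$ data with $1+\ep\rho_0\in I$ give a unique solution of \eqref{Euler}, \eqref{BC} for a short time. It can be continued as long as $\|U\|_m$ stays bounded and $1+\ep\rho$ stays in $I$. No uniformity in $\ep$ is assumed here.

\smallskip
\noindent(C) \emph{Incompressible flow} \cite{BB,Temam,KL}. Problem \eqref{inc} has a unique solution $\vv\in C([0,T_0];H^m)$. The time $T_0>0$ and a bound for $\|\vv\|_m$ depend only on $m$, $\Omega$ and an upper bound for $\|u_0^P\|_m$.

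\section{Helmholtz Decomposition and the Inverse Acoustic Operator}\label{sec:ell}
Let $\cQ$ be the $L^2$-orthogonal projection onto gradients of $H^1$ functions, and let $\cP=1-\cQ$. Thus $u^P=\cP u$ and $u^Q=\cQ u$. Write $\curl z$ for the matrix $(\pa_iz_j-\pa_jz_i)_{ij}$. We use the following classical estimates; see \cite{BB} and \cite[Chapter 5]{Taylor}. For each $k\ge0$, the projections $\cP,\cQ$ are bounded on $H^k$, and the Neumann problem
\begin{equation}\label{Neumann}
\Delta\phi=f-\frac1{|\Omega|}\int_\Omega f\,dx,\qquad\nabla\phi\cdot\nm\big|_{\pa\Omega}=0
\end{equation}
determines $\nabla\phi$ uniquely, with $\|\nabla\phi\|_{k+1}\le C\|f\|_k$. For $k\ge1$,
\begin{equation}\label{divcurl}
\|z\|_k\le C\bigl(\|\curl z\|_{k-1}+\|z\|_0\bigr)\qquad\text{if }z=\cP z\in H^k.
\end{equation}

Define the acoustic operator and the slow projection by
\[
\cL U:=(\nabla\cdot u,\nabla\rho),\qquad\Pi U:=(0,u^P).
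\]

\begin{proposition}\label{prop:G}
There is a linear operator $\cG$, bounded from $H^k$ to $H^{k+1}$ for every $k\ge0$, such that $\cG\Pi=0$ and
\[
\cG\cL U=U-\Pi U\qquad\text{for all $U\in H^1$ satisfying \eqref{BC}.}
\]
\end{proposition}
\begin{proof}
Put $\cG(f,g):=(\psi,\nabla\phi)$, where $\nabla\psi=\cQ g$, $\int_\Omega\psi=0$, and $\phi$ solves \eqref{Neumann}. The bounds follow from the estimates above and Poincar\'e's inequality. Clearly $\cG(0,u^P)=0$. If $(f,g)=(\nabla\cdot u,\nabla\rho)$ and \eqref{BC} holds, then $\psi=\rho$. Moreover $f$ has mean zero and the potential of $u^Q$ solves \eqref{Neumann}, so $\nabla\phi=u^Q$.
\end{proof}

Let $\sigma(r)$ be the diagonal matrix with first entry $1+r$ and remaining $D$ entries $p'(1+r)/(1+r)$. Since $\sigma(0)$ is the identity, we can fix $\delta>0$ such that $\frac12\le\sigma(r)\le2$ for $|r|\le\delta$. System \eqref{Euler} reads
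\begin{equation}\label{sys}
\pt U+\ep^{-1}\cL U+N=0,\qquad N=\sum_{i=1}^DA_i\pa_iU,
\end{equation}
where the matrices $A_i=A_i(U,\ep)$ are defined by
\begin{equation}\label{defA}
\ep^{-1}\cL+\sum_iA_i\pa_i=u\cdot\nabla+\ep^{-1}\sigma(\ep\rho)\cL.
\end{equation}
They are smooth in $(U,\ep)$ for $|\ep\rho|\le\delta$, up to and including $\ep=0$, because $\ep^{-1}(\sigma(\ep\rho)-\sigma(0))=\rho\int_0^1\sigma'(\theta\ep\rho)\,d\theta$.

All estimates below concern a solution on $[0,t_*]$ which, for some $R\ge1$, satisfies
\begin{equation}\label{H}\tag{H}
\|U_0\|_m=1,\qquad\max_{[0,t_*]}\|U\|_m\le R,\qquad\ep\le c/R,\qquad t_*\le c/R.
\end{equation}
Here $c=c(m,\Omega,p)\in(0,1]$ is fixed so small that, by (A) and (C), this hypothesis implies
\begin{equation}\label{small}
|\ep\rho|\le\delta,\qquad t_*|\nabla\cdot u|\le1,\qquad
\text{$\vv$ exists on $[0,t_*]$ with }\|\vv\|_m\le C.
\end{equation}
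Constants $C$ depend only on $m,\Omega,p$. Constants $C_R$ may also depend on $R$, but never on $\ep$, $t_*$ or the solution. For example, $\|N\|_{m-1}\le C_R$ by (A).

Applying $\ep\cG$ to \eqref{sys} gives the basic identity
\begin{equation}\label{key}
U-\Pi U=-\cG(\ep\pt U)-\ep\,\cG N.
\end{equation}

\begin{corollary}\label{cor:weak}
Assume \eqref{H} and put $Z(t):=\int_0^t(\rho,u^Q)\,ds$. Then $\|Z(t)\|_m\le C_R\,\ep$, and \eqref{main:weak} holds for $t\le t_*$ with $C_R$ in place of $CM$.
\end{corollary}
\begin{proof}
By \eqref{key}, $Z(t)=-\ep\,\cG\bigl(U(t)-U_0+\int_0^tN\,ds\bigr)$, and the bracket is bounded by $C_R$ in $H^{m-1}$. Integrating by parts in time, the integral in \eqref{main:weak} equals
\[
\int_\Omega Z(t)\cdot U'(t)\,dx-\int_0^t\!\!\int_\Omega Z\cdot\pt U'\,dx\,ds.\qedhere
\]
\end{proof}

\section{A Transport Estimate and Strong Convergence}\label{sec:slow}
\begin{theorem}\label{thm:strong}
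Under \eqref{H}, $\|u^P(t)-\vv(t)\|_{m-2}\le C_R\,\ep$ for $0\le t\le t_*$.
\end{theorem}

For vector fields $z$ and $v$, define
\[
B(z,v):=\cP\Bigl(\sum_iv_i\,(\pa_iz-\nabla z_i)\Bigr).
\]
In three dimensions this is $\cP((\nabla\times z)\times v)$. By \eqref{product}, for $0\le k\le m-1$,
\begin{equation}\label{B}
\|B(z,v)\|_k\le C\|z\|_{k+1}\|v\|_{m-1},\qquad\|B(z,v)\|_k\le C\|z\|_m\|v\|_k.
\end{equation}
The first argument enters only through its curl, and $\cP\nabla|u|^2=0$. Hence $\cP(u\cdot\nabla u)=B(u,u)=B(u^P,u)$. The pressure terms in \eqref{Euler} and \eqref{inc} are gradients, so
\begin{equation}\label{slow}
\pt u^P+B(u^P,u)=0,\qquad\pt\vv+B(\vv,\vv)=0.
\end{equation}
We regard the first equation as a linear equation for $u^P$.

\begin{lemma}\label{lem:transport}
Assume \eqref{H} and let $1\le k\le m$. If $z,f\in C([0,t_*];H^k)$ satisfy $z=\cP z$ and $\pt z+B(z,u)=f$, then
\[
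\|z(t)\|_k\le C\|z(0)\|_k+C_R\int_0^t\bigl(\|z\|_k+\|f\|_k\bigr)\,ds.
\]
\end{lemma}
\begin{proof}
By \eqref{B}, $\|\pt z\|_0\le C_R\|z\|_1+\|f\|_0$, which gives the required bound for $\|z(t)\|_0$. In view of \eqref{divcurl}, it remains to estimate $\omega=\curl z$ in $H^{k-1}$. Since $\curl\cP=\curl$, we have in the sense of distributions
\[
\pt\omega_{lj}+\nabla\cdot(u\,\omega_{lj})
=(\curl f)_{lj}+(\nabla\cdot u)\,\omega_{lj}-\sum_i\bigl(\pa_lu_i\,\omega_{ij}-\pa_ju_i\,\omega_{il}\bigr).
\]
Let $y=\pa^\alpha\omega_{lj}\in C([0,t_*];L^2)$ with $|\alpha|\le k-1$. Then
\begin{equation}\label{y}
\pt y+\nabla\cdot(uy)=g,
\end{equation}
where $g$ is $\pa^\alpha(\curl f)_{lj}$ plus a linear combination of products $\pa^\beta u\,\pa^\gamma\omega$ with $|\beta|\ge1$ and $|\beta|+|\gamma|\le k$. The two factors lie in $H^{m-|\beta|}$ and $H^{|\beta|-1}$. So \eqref{product} with $s=m-1$ gives $\|g\|_0\le C_R(\|z\|_k+\|f\|_k)$.

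The field $u$ is continuous in time with values in $C^1(\overline\Omega)$, and it is tangent to $\pa\Omega$. Its flow therefore consists of $C^1$ diffeomorphisms of $\Omega$. By \eqref{small} their Jacobians lie between $\exp(-1)$ and $\exp(1)$. Given $\chi\in C_c^\infty(\Omega)$, let $\varphi$ be constant along trajectories, with $\varphi(t)=\chi$. Then $\varphi$ is $C^1$ with compact support in $[0,t]\times\Omega$, it solves $\pa_s\varphi+u\cdot\nabla\varphi=0$, and $\|\varphi(s)\|_0\le2\|\chi\|_0$. Testing \eqref{y} with $\varphi$ gives
\[
\int_\Omega y(t)\chi\,dx=\int_\Omega y(0)\varphi(0)\,dx+\int_0^t\!\!\int_\Omega g\varphi\,dx\,ds.
\]
Hence $\|y(t)\|_0\le2\|y(0)\|_0+2\int_0^t\|g\|_0\,ds$. Summing over $\alpha$, $l$ and $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Put $e:=u^P-\vv$. Since $u-\vv=e+u^Q$, subtracting the equations \eqref{slow} gives
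\[
\pt e+B(e,u)+B(\vv,e)+B(\vv,u^Q)=0.
\]
To remove the last term, let $\zeta:=\int_0^tu^Q\,ds$, $b:=B(\vv,\zeta)$ and $z:=e+b$. Then $z=\cP z$, $z(0)=0$, and
\[
\pt z+B(z,u)=f:=B(b,u)+B(\pt\vv,\zeta)-B(\vv,e).
\]
We have $\|\zeta\|_m\le C_R\,\ep$ by Corollary \ref{cor:weak}, and $\|\vv\|_m+\|\pt\vv\|_{m-1}\le C$ by \eqref{small} and \eqref{slow}. Thus \eqref{B} gives
\[
\|b\|_{m-1}\le C_R\,\ep,\qquad
\|f\|_{m-2}\le C_R\bigl(\ep+\|e\|_{m-2}\bigr)\le C_R\bigl(\ep+\|z\|_{m-2}\bigr).
\]
Lemma \ref{lem:transport} with $k=m-2$ and Gronwall's inequality yield $\|z\|_{m-2}\le C_R\,\ep$. The same bound follows for $e=z-b$.
\end{proof}

\section{Uniform Energy Estimates}\label{sec:apriori}
\begin{theorem}\label{thm:uniform}
There are $E,T>0$ and $R\ge1$, depending only on $m,\Omega,p$, such that for $0<\ep\le E$ and compatible data with $\|U_0\|_m=1$, the solution exists on $[0,T]$ and satisfies \eqref{H} with $t_*=T$.
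\end{theorem}

We assume \eqref{H} with an arbitrary $R$ and improve it. Write
\[
\ptau:=\ep\pt,\qquad V_j:=\ptau^jU,\qquad N_j:=\ptau^jN.
\]
For $0\le j<m$, the function $V_j$ lies in $H^1$ and satisfies \eqref{BC}, and \eqref{sys} gives
\begin{equation}\label{chain}
V_{j+1}=-\cL V_j-\ep N_j.
\end{equation}
We first record the crude bounds
\begin{equation}\label{crude}
\begin{aligned}
\|V_j\|_{m-j}+\|\ptau^jA_i\|_{m-j}&\le C_R&&(0\le j\le m),\\
\|N_j\|_{m-1-j}&\le C_R&&(0\le j<m).
\end{aligned}
\end{equation}
Indeed, $V_0=U$ is bounded by \eqref{H}. Suppose $V_0,\dots,V_j$ are bounded as stated. The chain rule and (A) with $s=m$ bound $\ptau^aA_i$ for $a\le j$. If $j<m$, the Leibniz rule and \eqref{product} with $s=m-1$ then bound $N_j$, and \eqref{chain} bounds $V_{j+1}$.

The next two lemmas reduce the $H^m$ norm to $u^P$ and $V_m$, and then estimate $V_m$.

\begin{lemma}\label{lem:formula}
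Under \eqref{H}, $\|U\|_m\le\|u^P\|_m+C\|V_m\|_0+C_R\,\ep$ at each time.
\end{lemma}
\begin{proof}
Applying $\cG$ to \eqref{chain} gives \eqref{key} for each $V_j$:
\[
V_j+\cG V_{j+1}=\Pi V_j-\ep\,\cG N_j.
\]
Apply $(-\cG)^j$ and sum over $0\le j<m$. The left side telescopes, and $\cG\Pi=0$ removes every $\Pi V_j$ with $j\ge1$. Hence
\begin{equation}\label{formula}
U=\Pi U+(-\cG)^mV_m+\ep\sum_{j=0}^{m-1}(-\cG)^{j+1}N_j.
\end{equation}
Each factor $\cG$ gains one derivative, so the claim follows from \eqref{crude}.
\end{proof}

\begin{lemma}\label{lem:energy}
Under \eqref{H}, $\|V_m(t)\|_0\le C+C_R(\ep+t)$.
\end{lemma}
\begin{proof}
Iterating \eqref{chain} gives $V_m=(-\cL)^mU-\ep\sum_{j<m}(-\cL)^{m-1-j}N_j$. By \eqref{crude} and $\|U_0\|_m=1$,
\begin{equation}\label{initial}
\|V_m(0)\|_0\le C+C_R\,\ep.
\end{equation}
The function $V:=V_{m-1}$ belongs to $C([0,t_*];H^1)\cap C^1([0,t_*];L^2)$ and solves
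\[
\pt V+\ep^{-1}\cL V+\sum_iA_i\pa_iV=F:=-\sum_i\sum_{a=1}^{m-1}\binom{m-1}a\ptau^aA_i\;\pa_iV_{m-1-a}.
\]
The derivative $\ptau F$ is a combination of products $\ptau^aA_i\,\pa_iV_{m-a}$ with $1\le a\le m$. Their factors are bounded in $H^{m-a}$ and $H^{a-1}$ by \eqref{crude}. So \eqref{product} gives $F\in C^1([0,t_*];L^2)$ and $\|\ptau F\|_0\le C_R$.

For $h>0$ let $d_hf(t):=\ep\,(f(t+h)-f(t))/h$, which is the mean of $\ptau f$ over $[t,t+h]$. On $[0,t_*-h]$, the function $W:=d_hV$ has the regularity of $V$ and satisfies \eqref{BC}. By \eqref{defA},
\[
\pt W+u\cdot\nabla W+\ep^{-1}\sigma(\ep\rho)\cL W=F_h:=d_hF-\sum_i(d_hA_i)\,\pa_iV(t+h).
\]
By \eqref{crude} and the bound on $\ptau F$, we have $\|W\|_0+\|F_h\|_0\le C_R$ uniformly in $h$.

Take the $L^2$ product of this equation with $2SW$, where $S:=\sigma(\ep\rho)^{-1}$. The singular term drops out, since $\int_\Omega W\cdot\cL W\,dx=0$ by \eqref{BC}. Using $u\cdot\nm=0$, we find
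\[
\frac d{dt}\int_\Omega W\cdot SW\,dx
=\int_\Omega W\cdot\Bigl(\pt S+\sum_i\pa_i(u_iS)\Bigr)W+2F_h\cdot SW\,dx\le C_R.
\]
Here $\pt S=(\sigma^{-1})'(\ep\rho)\,\ptau\rho$ is bounded pointwise by \eqref{crude}. Integrate in time and let $h\to0$, so that $W\to V_m$ in $L^2$. Since $\frac12\le S\le2$, we obtain
\[
\|V_m(t)\|_0^2\le4\|V_m(0)\|_0^2+C_R\,t
\]
for $t<t_*$, and for $t=t_*$ by continuity. Together with \eqref{initial}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Assume \eqref{H}. By \eqref{slow}, Lemma \ref{lem:transport} applies with $z=u^P$, $f=0$ and $k=m$. It gives $\|u^P(t)\|_m\le C+C_R\,t$. Combining this with Lemmas \ref{lem:formula} and \ref{lem:energy},
\begin{equation}\label{boot}
\|U(t)\|_m\le C_1+C_2(R)\,(\ep+t),\qquad0\le t\le t_*,
\end{equation}
where $C_1\ge1$ does not depend on $R$. Fix $R:=C_1+2$. Then fix $E=T\in(0,c/R]$ with $2C_2(R)\,T\le1$.

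Let $\ep\le E$. Let $t_1$ be the supremum of those $t_*\le T$ for which the solution exists on $[0,t_*]$ with $\|U\|_m\le R$. By (B), $t_1>0$. On $[0,t_1)$ we have $\|U\|_m\le R-1$ by \eqref{boot}, and $|\ep\rho|\le\delta$ by \eqref{small}. By (B) the solution extends beyond $t_1$, and by continuity the bound $\|U\|_m\le R$ persists slightly beyond $t_1$. Therefore $t_1=T$, and \eqref{H} holds on $[0,T]$.
\end{proof}

\end{document}
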